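\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Optimal antithickenings from forced edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and King proved that a connected non-degenerate claw-free trigraph with $m$ edges has exactly one optimal {\em antithickening}, and that it can be computed in $O(m^2)$ time. We give a short proof by describing this antithickening explicitly. Call an edge {\em forced} if it is a side of a square and lies in one of the two cliques of a homogeneous pair. The optimal antithickening is obtained by contracting all forced edges. The same proof lowers the running time to $O(m^{3/2})$.
\end{abstract}

\section{Claw-free trigraphs and their reductions}

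The structure theorems of Chudnovsky and Seymour for claw-free graphs \cite{cs5} and quasi-line graphs \cite{cs7} use an operation called {\em thickening}, which creates homogeneous pairs of cliques. An algorithm based on these theorems usually has to undo the operation, at least for those pairs that contain a square.

King and Reed \cite{kr} and Pietropaoli \cite{pietropaoli} showed how to find one such pair in polynomial time, and Faenza, Oriolo, and Snels \cite{fos} gave a general scheme for removing the pairs one after another. Chudnovsky and King \cite{ck} worked with trigraphs, and proved that there is a unique best way to remove all of them at once. Their algorithm takes $O(m^2)$ time, where $m$ is the number of adjacent pairs of vertices, and they left open whether $o(m^2)$ is possible. We prove their theorem with a better time bound. The terms are defined in Sections \ref{sec:defs} and \ref{sec:anti}.

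\begin{theorem}\label{thm:main}
Let $G$ be a connected trigraph that is either quasi-line and not cobipartite, or claw-free with $\alpha(G)\geq 3$. Then $G$ has exactly one optimal antithickening. It can be computed from the adjacency lists of $G$ in $O(m^{3/2})$ time, and in particular in $O(m^2)$ time.
\end{theorem}

The proof in \cite{ck} has fifteen intermediate statements. It analyzes how two homogeneous pairs can intersect, and determines the shape of an optimal antithickening by constructing several refinements and checking that each is laminar. Uniqueness then follows by induction, and the time bound from an amortized analysis. We need none of these steps. Our four lemmas show that the forced edges can all be contracted, and that an antithickening is laminar exactly when it contracts all of them. Optimality and uniqueness are then immediate.

Several ingredients come from earlier work. Lemma \ref{lem:split} is essentially \cite[Lemma 3]{ck}. Lemma \ref{lem:project} is close to a step in the proof of \cite[Lemma 13]{ck}. We prove it directly and for every antithickening, so that it also serves to construct the optimal one. Forced edges are the trigraph version of the pairs with a ``PH-embedding'' in \cite{fos}, where such pairs are also lifted back through a reduction. The operator $M$ below underlies the search procedure of \cite{kr,pietropaoli}, as presented in \cite{fos}. Relating opposite sides of a square is an old device, found for example in the work of Chv\'atal and Hammer \cite{ch}, and we use it much as Gallai \cite{gallai} used classes of edges to obtain homogeneous sets. Guay-Paquet, Morales, and Rowland \cite{gmr} give a similar canonical partition for $(3+1)$-free posets. The only result we use without proof is Mantel's theorem, and the $O(m^2)$ bound does not need it.

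The rest of this section fixes terminology. Section \ref{sec:forced} builds a homogeneous pair around each forced edge, and Section \ref{sec:anti} proves Theorem \ref{thm:main}.

\subsection{Trigraphs, mixed vertices, and homogeneous pairs}\label{sec:defs}

A {\em trigraph} $G$ is a finite set $V(G)$ with a symmetric function $\theta:V(G)^2\to\{1,0,-1\}$ such that the pairs of distinct vertices with value $0$, the {\em semiedges}, are pairwise disjoint. We adopt the convention that
\[
\theta(v,v)=1\qquad\text{for every vertex } v.
\]
Apart from this convention, our definitions are those of \cite{ck}.

Vertices $u,v$ are {\em adjacent} if $\theta(u,v)\geq 0$ and {\em antiadjacent} if $\theta(u,v)\leq 0$, in each case {\em strongly} if the inequality is strict. A {\em (strong) edge} is a set of two distinct (strongly) adjacent vertices. Neighbourhoods, degrees, and connectivity refer to the graph on $V(G)$ formed by all the edges. Two sets are {\em strongly complete} to each other if $\theta$ is identically $1$ between them, and {\em strongly anticomplete} if it is identically $-1$.

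In a {\em strong clique} any two vertices are strongly adjacent, and in a {\em stable set} any two distinct vertices are antiadjacent. The largest size of a stable set is $\alpha(G)$. A union of two strong cliques, possibly empty, is {\em cobipartite}. The trigraph is {\em claw-free} if no neighbourhood contains a stable set of size three, and {\em quasi-line} if every neighbourhood is cobipartite. Thus quasi-line trigraphs are claw-free. We call $G$ {\em non-degenerate} if it is quasi-line and $V(G)$ is not cobipartite, or if it is claw-free and $\alpha(G)\geq 3$.

A {\em square} is a cyclic sequence of four distinct vertices whose four consecutive pairs (the {\em sides}) are adjacent and whose two other pairs (the {\em diagonals}) are antiadjacent.

A vertex $v$ is {\em mixed} on a nonempty set $S$ unless $\theta(v,\cdot)$ is constant and nonzero on $S$. Let $M(S)$ be the set of vertices mixed on $S$. Then $S\subseteq S'$ implies $M(S)\subseteq M(S')$, a strong clique $S$ is disjoint from $M(S)$, and $f\subseteq M(e)$ whenever $e$ and $f$ are opposite sides of a square. Moreover, a function that is constant on each edge of a connected graph is constant, so
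\begin{equation}\label{eq:union}
M(S)=\bigcup_{e\in E}M(e)\qquad\text{for every connected graph $(S,E)$ with $|S|\geq2$.}
\end{equation}

A {\em homogeneous pair of strong cliques}, or {\em homogeneous pair} for short, is a pair $(A,B)$ of disjoint nonempty strong cliques with $|A\cup B|\geq 3$ such that no vertex outside $A\cup B$ is mixed on $A$ or on $B$. The last condition is equivalent to
\[
M(A)\subseteq B\qquad\text{and}\qquad M(B)\subseteq A.
\]
The pair is {\em proper} if $M(A)=B$ and $M(B)=A$. It is {\em square-connected} if, whenever $A$ or $B$ is split into two nonempty sets, some square in $A\cup B$ meets both sets. A trigraph with no square-connected homogeneous pair is {\em laminar}.

\section{Homogeneous pairs and forced edges}\label{sec:forced}

Non-degeneracy enters the proof of uniqueness only through our first lemma.

\begin{lemma}\label{lem:split}
Let $G$ be a connected non-degenerate trigraph, and let $S\subseteq V(G)$ be cobipartite but not a strong clique. Then some vertex outside $S$ is mixed on $S$.
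\end{lemma}

\begin{proof}
Suppose not. Then $V(G)\setminus S$ splits into a set $N$ strongly complete to $S$ and a set $W$ strongly anticomplete to $S$. If $W\neq\emptyset$, then by connectivity some $u\in N$ has a neighbour $w\in W$. But then $w$ and two antiadjacent vertices of $S$ form a stable set in the neighbourhood of $u$, although $G$ is claw-free. So $V(G)=S\cup N$.

Every stable set now lies in $S$ or in $N$, and $N$ lies in the neighbourhood of a vertex of $S$. Hence $\alpha(G)\leq 2$. If $G$ is quasi-line, then $N$ is cobipartite, and pairing its two strong cliques with those of $S$ shows that $V(G)$ is cobipartite. This contradicts non-degeneracy.
\end{proof}

For the rest of this section $G$ is an arbitrary trigraph. An edge $e$ is {\em forced} if it is a side of a square and $e\subseteq A$ for some homogeneous pair $(A,B)$. We study forced edges through an auxiliary graph.

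Let $e=aa'$ be a strong edge. Since $va$ and $va'$ cannot both be semiedges, $M(e)$ is the disjoint union of two sets: the set $L$ of vertices adjacent to $a$ and antiadjacent to $a'$, and the set $R$ of vertices adjacent to $a'$ and antiadjacent to $a$. The sides opposite to $e$ in squares are exactly the edges between $L$ and $R$. If $L$ and $R$ are both nonempty, fix any $b\in L$ and $b'\in R$, and let $T(e)$ consist of the pairs $by$ with $y\in R$ and the pairs $xb'$ with $x\in L$. These pairs, which need not be edges of $G$, form a tree with vertex set $M(e)$.

Let $H$ be the undirected graph whose {\em nodes} are the strong edges of $G$, obtained by {\em linking} each node $e$ for which $T(e)$ is defined to every strong edge in $T(e)$. Linked nodes are opposite sides of a square. We use a tree, rather than all pairs between $L$ and $R$, only to keep $H$ small.

\begin{lemma}\label{lem:component}
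Let $K$ be a component of $H$ that contains a forced edge $e$. Then $K$ is bipartite and has at least two nodes. Let $E_A\ni e$ and $E_B$ be its colour classes, and let $A=\bigcup E_A$ and $B=\bigcup E_B$. Then $(A,B)$ is a proper square-connected homogeneous pair, and $(A,E_A)$ and $(B,E_B)$ are connected graphs whose edges are all forced.
\end{lemma}

\begin{proof}
Take a homogeneous pair $(A_0,B_0)$ with $e\subseteq A_0$. Every node linked to a node $f$ is contained in $M(f)$, so the nodes of any walk from $e$ lie alternately in $A_0$ and $B_0$. Hence $K$ is bipartite, and $A\subseteq A_0$ and $B\subseteq B_0$ are disjoint strong cliques.

Each node $f$ of $K$ is a side of a square, so $T(f)$ is defined. Since $M(f)$ lies in $A_0$ or in $B_0$, every pair in $T(f)$ is a strong edge, and is therefore linked to $f$. Thus $K$ has at least two nodes, and
\begin{equation}\label{eq:link}
\text{the nodes linked to $f$ form a connected graph with vertex set $M(f)$.}
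\end{equation}
In particular, two members of $E_A$ linked to a common node lie in the same component of $(A,E_A)$. As $K$ is connected, $(A,E_A)$ is connected. By \eqref{eq:union} and \eqref{eq:link},
\[
M(A)=\bigcup_{f\in E_A}M(f)=B.
\]
Symmetrically, $(B,E_B)$ is connected and $M(B)=A$. So $(A,B)$ is a proper homogeneous pair. Every edge of the two connected graphs is a side of a square in $A\cup B$. Hence these edges are forced and the pair is square-connected.
\end{proof}

We call $(A,B)$ the pair {\em generated} by $e$. Conversely, any square-connected homogeneous pair contains a square. Neither clique contains a diagonal of this square, so each contains a side, and that side is forced. Therefore
\begin{equation}\label{eq:laminar}
\text{a trigraph is laminar if and only if it has no forced edge.}
\end{equation}

\section{Antithickenings as partitions}\label{sec:anti}

Let $\cP$ be a partition of $V(G)$ into nonempty strong cliques. For parts $X$ and $Y$, set $\theta(X,Y)=1$ if they are equal or strongly complete to each other, $\theta(X,Y)=-1$ if they are strongly anticomplete, and $\theta(X,Y)=0$ otherwise. In the last case $X$ and $Y$ are {\em mates}. We call $\cP$ {\em valid} if every part has at most one mate, that is, if $\theta$ defines a trigraph $G/\cP$ with vertex set $\cP$. In a valid partition,
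\begin{equation}\label{eq:mate}
\text{if $v$ is mixed on a part $X$, then $X$ has a mate and $v$ lies in it.}
\end{equation}

The {\em antithickenings} of $G$ are the trigraphs $G/\cP$ with $\cP$ valid. This is the definition of \cite{ck}, with each vertex $v$ of the antithickening identified with the clique $I(v)$ that replaces it in $G$. An antithickening is {\em optimal} if it is laminar and no laminar antithickening has more vertices. We will prove that the partition itself is unique, and not only the trigraph up to isomorphism.

\subsection{Laminar antithickenings}

The main step is that a proper homogeneous pair stays homogeneous in every antithickening.

\begin{lemma}\label{lem:project}
Let $G$ be a connected non-degenerate trigraph with a valid partition $\cP$ and a proper homogeneous pair $(A,B)$. Let $\cA$ and $\cB$ be the sets of parts meeting $A$ and $B$ respectively. Then $\cA$ and $\cB$ are disjoint strong cliques of $G/\cP$, and no vertex of $G/\cP$ outside $\cA\cup\cB$ is mixed on either of them.
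\end{lemma}

\begin{proof}
We first claim that {\em if $X\in\cA$ has a mate $Y$, then $Y\in\cB$}. Suppose instead that $Y\cap B=\emptyset$. By \eqref{eq:mate} no vertex of $B$ is mixed on $X$, so the functions $\theta(x,\cdot)$ with $x\in X$ all agree on $B$. Some vertex of $X$ lies in $A=M(B)$, and hence they all do. Also $X\neq A$, since the vertices of $B$ are mixed on $A$. Choose $a\in A\setminus X$. No vertex of $Y$ lies in $B=M(A)$, so
\[
\theta(x,y)=\theta(a,y)\qquad\text{for all $x\in X$ and $y\in Y$.}
\]
Since $a\notin X$, \eqref{eq:mate} shows that $a$ is not mixed on $Y$. The right side is therefore a nonzero constant, so $X$ and $Y$ are not mates. This contradiction proves the claim. By symmetry it also holds with $\cA$ and $\cB$ exchanged.

Next suppose that a part $X$ meets both $A$ and $B$. As the pair is proper, $A\cup B$ is not a strong clique, so Lemma \ref{lem:split} gives a vertex $v\notin A\cup B$ mixed on $A\cup B$. By homogeneity, $v$ is strongly complete to one of $A,B$ and strongly anticomplete to the other. Thus $v$ is mixed on $X$ and lies in its mate $Y$. By the claim, the strong clique $Y$ meets both $A$ and $B$. So $v$ is strongly adjacent to a vertex of each, a contradiction. Hence $\cA\cap\cB=\emptyset$.

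Finally, let $Z$ be a part not in $\cB$, and fix $z\in Z$. By the claim, $Z$ has no mate in $\cA$, so $\theta(Z,X)=\theta(z,a)$ whenever $X\in\cA$ and $a\in X\cap A$. Since $z\notin B=M(A)$, this value is a nonzero constant. Thus $Z$ is not mixed on $\cA$. This applies in particular to every $Z\in\cA$, and then the constant is $\theta(Z,Z)=1$. So $\cA$ is a strong clique. The same argument applies to $\cB$.
\end{proof}

\begin{lemma}\label{lem:laminar}
Let $\cP$ be a valid partition of a connected non-degenerate trigraph $G$. Then $G/\cP$ is laminar if and only if every forced edge of $G$ lies within a part.
\end{lemma}

\begin{proof}
By \eqref{eq:laminar}, we must show that $G/\cP$ has a forced edge if and only if some forced edge of $G$ joins two different parts.

Suppose that $XX'$ is forced in $G/\cP$, as witnessed by a square $XX'Y'Y$ and a homogeneous pair $(\cA,\cB)$ with $X,X'\in\cA$. Then $(\bigcup\cA,\bigcup\cB)$ is a homogeneous pair of $G$. Choose one vertex from each of the four parts of the square. For two of these parts that are mates, choose adjacent vertices if the parts form a side, and antiadjacent vertices if they form a diagonal. These requirements do not conflict, because pairs of mates are disjoint. The chosen vertices form a square of $G$, and its side between $X$ and $X'$ is forced.

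Conversely, let $aa'$ be a forced edge of $G$ joining two different parts, and let $aa'b'b$ be a square. Then $b$ and $b'$ lie in different parts too: otherwise $a$ and $a'$ would both lie in the mate of their common part, by \eqref{eq:mate}. Let $(A,B)$ be the pair generated by $aa'$, so that $a,a'\in A$ and $b,b'\in M(A)=B$. By Lemma \ref{lem:project}, the parts containing $a,a',b',b$ are all distinct, and $(\cA,\cB)$ is a homogeneous pair of $G/\cP$. Adjacent vertices lie in adjacent parts, and antiadjacent vertices in antiadjacent parts. So these four parts form a square, and its side in $\cA$ is forced.
\end{proof}

\subsection{Uniqueness}

Let $\cP^*$ be the partition of $V(G)$ into the components of the graph on $V(G)$ formed by the forced edges.

\begin{theorem}\label{thm:unique}
If $G$ is connected and non-degenerate, then $\cP^*$ is valid and $G/\cP^*$ is the only optimal antithickening of $G$.
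\end{theorem}

\begin{proof}
The partition into singletons is valid, so we may choose a valid partition $\cP$ that refines $\cP^*$ and has as few parts as possible. Suppose that $\cP\neq\cP^*$. Then some forced edge joins two parts of $\cP$. Apply Lemma \ref{lem:project} to the pair $(A,B)$ that it generates. Merge the parts in $\cA$ into one part, and those in $\cB$ into another. The two new parts are strong cliques and can be mates only of each other, so the new partition is valid. It still refines $\cP^*$, because each of $A$ and $B$ is connected by forced edges. It has fewer parts than $\cP$, a contradiction. Hence $\cP^*=\cP$ is valid.

By Lemma \ref{lem:laminar}, a valid partition gives a laminar antithickening exactly when $\cP^*$ refines it. So $G/\cP^*$ is laminar, and every other laminar antithickening has fewer vertices.
\end{proof}

\subsection{An algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
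By Theorem \ref{thm:unique}, it remains to compute $G/\cP^*$.
\begin{enumerate}
\item Construct $H$, find its components, and $2$-colour the bipartite ones.
\item For each bipartite component with at least two nodes, let $A$ and $B$ be the unions of its colour classes. If $(A,B)$ is a homogeneous pair, mark all nodes of the component.
\item Partition $V(G)$ into the components formed by the marked edges, and output the quotient.
\end{enumerate}
Every forced edge is marked, by Lemma \ref{lem:component}. Every marked edge is a side of a square and lies in a clique of a homogeneous pair, so it is forced. Thus the output is $G/\cP^*$.

Let $\Delta$ be the maximum degree of $G$. We use arrays indexed by vertices or parts, and after each use we reset only the entries that were touched. For a strong edge $e=aa'$, the adjacency lists of $a$ and $a'$ give $L$ and $R$, and those of $b$ and $b'$ then give the strong edges in $T(e)$. This takes $O(\Delta)$ time. So $H$ has size $O(\Delta m)$, and Step 1 takes $O(\Delta m)$ time.

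Given a nonempty set $S$, we can scan the lists of its vertices and count, for each vertex encountered, its strong neighbours in $S$. In $O(\Delta|S|)$ time this tells us whether $S$ is a strong clique, which outside vertices are strongly complete to it, and which are mixed on it. A component with $k$ nodes has $|A|+|B|\leq 2k$, so it can be tested in $O(\Delta k)$ time. Since $H$ has at most $m$ nodes, Step 2 takes $O(\Delta m)$ time. In Step 3, the same scan of a part, with the results tallied by part, gives its adjacencies in the quotient. As $|V(G)|\leq m+1$, this step also takes $O(\Delta m)$ time.

The total is $O(\Delta m)$, which is $O(m^2)$. For the sharper bound we use the fact that $\Delta\leq 2\sqrt m$, observed for claw-free graphs by Kloks, Kratsch, and M\"uller \cite{kkm}. Mantel's theorem \cite{mantel} states that a triangle-free graph on $d$ vertices has at most $d^2/4$ edges. In the neighbourhood of a vertex of degree $\Delta$, the strongly antiadjacent pairs form a triangle-free graph. Hence
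\[
m\;\geq\;\Delta+\binom{\Delta}{2}-\frac{\Delta^2}{4}\;\geq\;\frac{\Delta^2}{4},
\]
and the running time is $O(m^{3/2})$.
\end{proof}

\section{Conclusion}

The description of the optimal antithickening in \cite[Corollary 18]{ck}, which takes much of the work there, can be read off from Theorem \ref{thm:unique}. A part $X$ of $\cP^*$ with at least two vertices is connected by forced edges, and by \eqref{eq:mate} the sides opposite to these edges lie in its mate $Y$. The same then holds with $X$ and $Y$ exchanged, so $(X,Y)$ is a square-connected homogeneous pair.

Connectivity, a standing assumption in \cite{ck}, is needed for the partition to be unique. A four-cycle together with an isolated vertex is claw-free with $\alpha=3$, and contracting either pair of opposite sides is optimal.

Chudnovsky and King observed that two cliques joined by a perfect matching contain $\Theta(m)$ minimal square-connected pairs, so a subquadratic algorithm cannot spend linear time on each pair. The algorithm above spends $O(\Delta)$ time per node of the corresponding component of $H$, and different components share no nodes. We do not know whether linear time overall is possible.

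\end{document}
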